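# A sharp threshold for generalized Gibbs ensembles in dissipative trapped-ion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak dissipation has been proposed as a way to stabilize generalized Gibbs ensembles (GGEs) in trapped-ion chains, although long-range couplings break their integrability. The evidence has been numerical, and it has not been established how much integrability breaking the ensemble tolerates. Here we settle this question for the infinite, noncritical Ising chain and its weakly anisotropic neighbors, in linear response to a dissipative pump. Let $\epsilon$ be the dissipation rate and $\lambda$ the leading nonintegrable coupling. We prove that for $\lambda^2/\epsilon\to\kappa$ the steady state is a GGE, determined by a linear Boltzmann equation containing both the dissipator and the full golden-rule collision operator. For $\lambda^2\gg\epsilon$, only energy and quasiparticle number survive. The threshold is therefore $\lambda\sim\sqrt\epsilon$. The proof covers the entire power-law tail of the interaction and uses the damping of Jordan–Wigner strings to control repeated collisions.

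## I. Introduction

An integrable chain relaxes to a generalized Gibbs ensemble, which has one Lagrange multiplier for each conservation law [1]. Lange, Lenarčič and Rosch argued that weak driving can maintain such an ensemble indefinitely in a system that is only nearly integrable [2]. They fix the multipliers through rate equations with two contributions. One is of first order in the dissipation, and the other is a golden-rule term of second order in the Hamiltonian perturbation.

Reiter *et al.* turned this idea into a proposal for trapped ions [3], supported by calculations for up to ten spins. The integrability-breaking coupling was included only for six spins, because the golden-rule term requires an artificial broadening at finite size. Later work developed efficient ways to solve the rate equations and tested them against tensor-network simulations [4–6]. There the GGE remains an ansatz, and the tests concern integrable Hamiltonians.

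Deriving a golden-rule term from an interacting Hamiltonian is a long-standing problem. The closest theorem we know is that of Madsen, Nam, Spohn and Tran [7]. It gives the decay of a one-particle correlation function of a closed Fermi gas, in dimension at least four and for short kinetic times. We know of no derivation of a steady state in which collisions and dissipation compete.

In this work, we give such a derivation for the chain of Ref. [3], supplemented with background spin noise. We obtain the steady state throughout the crossover and show that the threshold $\lambda^2\sim\epsilon$ is sharp. Our results concern first order in the pump. They do not cover the finite pump strengths simulated in Ref. [3].

The mechanism is the following. Fermions created in a collision separate ballistically, and the Jordan–Wigner strings between them grow. Spin noise damps them at a rate of order $\epsilon t$, so the collision is forgotten after a time
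$$T=\epsilon^{-1/2}.$$
This is much shorter than the relaxation time $1/\epsilon$. Damping by operator size, and the resulting Gaussian decay in free-fermion chains, are known [8,9]. We use them to control an interacting Hamiltonian. We also borrow sector conditions and corrected test functions from the theory of Markov processes [10].

Section II defines the model, and Sec. III states the results and their experimental signatures. Section IV derives the crossover, Sec. V adds the long-range tail, and Sec. VI treats dominant integrability breaking. The appendices contain the thermodynamic limit and the kinematics.

## II. Model

### A. Hamiltonian and dissipation

We use the axes of Ref. [3]. On a ring of $\Lambda$ spins,
$$H=h\sum_j\sigma^x_j+\sum_{1\le d<\Lambda/2}\lambda_dV_d,\qquad V_d=\sum_j\big(\sigma^y_j\sigma^y_{j+d}+J_z\sigma^z_j\sigma^z_{j+d}\big),\tag{1}$$
with $\lambda_1=1$ and $\lambda_2=\lambda$. The field and $V_1$ form the integrable part $H_0$, and we write $V=V_2$. As $\lambda\to0$, we require
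$$|\lambda_3|+|\lambda_4|=o(\lambda^{3/2}),\qquad \sum_{d\ge5}|\lambda_d|=o(\lambda^2).\tag{2}$$
This includes the truncated model of Ref. [3]. It also includes the full power law $\lambda_d=d^{-\alpha}$ with $\alpha\to\infty$, because $\log_23>3/2$ and $\log_25>2$.

Throughout, $h>0$ and $h\ne1$ is fixed. The anisotropy $J_z$ is zero, or fixed and sufficiently small given $h$.

The master equation is
$$\dot\rho=-i[H,\rho]+\epsilon(\mathcal D_0+\mu\mathcal D_1)\rho,\qquad \mathcal D_0\rho=\sum_j\sum_{e=x,y,z}\Gamma_e(\sigma^e_j\rho\sigma^e_j-\rho).\tag{3}$$
At least two of the rates $\Gamma_e\ge0$ are positive. The pump $\mathcal D_1$ is any translation-invariant Lindblad dissipator of finite range. It enters our results through $b=\mathcal D_1(1)$.

For example, single-spin decay $S_j^-$ balanced by $S_j^+$ gives $\Gamma_x=\Gamma_y>0$. The two-body jump operator $S_j^+P^\downarrow_{j+1}$ engineered in Ref. [3], used as the pump, gives
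$$b=\tfrac12\sum_j\big(\sigma^z_j-\sigma^z_j\sigma^z_{j+1}\big).\tag{4}$$

### B. Linear response

Let $\mathfrak h$ be the Hilbert space whose orthonormal basis consists of finite Pauli strings other than $1$, taken modulo translations. We identify a traceless local operator with the sum of its translates. Hermitian operators are real vectors.

On $\mathfrak h$, the operator $N=-\mathcal D_0$ is diagonal. Each factor $\sigma^x$ in a string contributes $r_x=2(\Gamma_y+\Gamma_z)>0$, and cyclically. We set $\|f\|_s=\|N^{s/2}f\|$ and call the corresponding spaces $\mathfrak h_s$.

Write $\mathcal L=-i[H,\cdot]$, and define $\mathcal L_0$, $\mathcal L_V$ and so on in the same way. These operators are antisymmetric.

**Proposition 1.** The equation
$$(\epsilon N-\mathcal L)\varphi=\epsilon b\tag{5}$$
has a unique solution in $\mathfrak h_1$. It is real and satisfies $\|\varphi\|_1\le\|b\|_{-1}$. The ring has a unique steady state $\rho$, and for every traceless local observable $O$,
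$$\mu^{-1}\operatorname{tr}(\rho O)\longrightarrow\langle O,\varphi\rangle$$
as $\Lambda\to\infty$ and $\mu\to0$, with no relation required between the two.

The proof is in App. A.

### C. Quasiparticles

Introduce Majorana operators
$$\gamma_{j,1}=\Big(\prod_{l<j}\sigma_l^x\Big)\sigma_j^y,\qquad \gamma_{j,2}=\Big(\prod_{l<j}\sigma_l^x\Big)\sigma_j^z.$$
Pauli strings that are even under $\prod_j\sigma_j^x$ are Majorana monomials of even degree. The operator $V_d$ has degree $2d$. The sector of degree $n$ is the antisymmetric part of
$$L^2\big(\{k_1+\dots+k_n=0\};(\mathbb C^2)^{\otimes n}\big).$$
The one-particle generator has two analytic bands of rank one, with eigenvalues $\pm i\omega(k)$, where
$$\omega(k)=2|h-e^{ik}-J_ze^{-ik}|.$$
In the band sector $\beta\in\{\pm\}^n$, therefore, $\mathcal L_0=i\Omega_\beta$ with $\Omega_\beta=\sum_j\beta_j\omega(k_j)$.

The quadratic conservation laws are $Q=\sum_kq(k)(n_k-\frac12)$. We label modes so that $\mathcal L_Q$ has eigenvalues $iq(k)$ and $-iq(-k)$ on the two bands. Let $\mathcal Q$ be the real space of such charges in $\mathfrak h_1$.

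A bilinear string has weight comparable to its length, so $\|Q\|_1$ is equivalent to the $H^{1/2}$ norm of $q$. Local charges are dense in $\mathcal Q$. They have $q=f_{\rm odd}+\omega f_{\rm even}$, with odd and even trigonometric polynomials.

In the sector $(++--)$, write
$$k_{1,2}=K\pm\xi,\qquad k_{3,4}=-(K\pm\xi'),\qquad [q]=q(k_1)+q(k_2)-q(-k_3)-q(-k_4).$$
The frequency factorizes:
$$\Omega=[\omega]=p\,g,\qquad p=\cos\xi-\cos\xi',\tag{6}$$
with $g$ analytic. The functions $p$ and $g$ are defined locally, up to a common sign. The zeros of $p$ are trivial collisions, in which momenta are only exchanged. The nontrivial collisions form the surface $\mathcal R=\{g=0\}$.

Let $\hat V(k)$ be the component of $V$ in this sector. Since $\mathcal L_VQ=-\mathcal L_QV$, the corresponding component of $\mathcal L_VQ$ is $-i[q]\hat V$. The golden-rule form $\pi\langle\mathcal L_VQ,\delta(\Omega)\mathcal L_VQ'\rangle$ is then
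$$\mathcal C(Q,Q')=6\pi\int dk\,|\hat V|^2\,[q][q']\,\frac{\delta(g)}{|p|}.\tag{7}$$
Here $dk$ is the measure defining the norm in degree four. The factor six counts permutations of the band labels. We take Eq. (7) as the definition of $\mathcal C$.

Put $\partial_{ij}=\partial_{k_i}-\partial_{k_j}$. Appendix B proves the following.

**Lemma 1.**

(a) In degree four, $\Omega_\beta$ can vanish only in the six permutations of $(++--)$.

(b) $\omega''$ has exactly two zeros $\pm k_0$, both simple.

(c) On $\mathcal R$, the functions $\partial_{13}g$, $\partial_{14}g$, $\partial_{23}g$, $\partial_{24}g$, $\partial_{12}g/\sin\xi$ and $\partial_{34}g/\sin\xi'$ are smooth and nonzero. The set $\{p=0\}$ has measure zero in $\mathcal R$.

(d) The form $\mathcal C$ is bounded on $\mathcal Q$.

(e) Every real $f\in\mathfrak h_1$ with $\mathcal L_0f=0$ belongs to $\mathcal Q$.

## III. Steady states and experimental signatures

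Our main result describes the whole crossover. Equation (2) is assumed throughout.

**Theorem 1.** Let $\epsilon\to0$ and $\lambda^2/\epsilon\to\kappa\in[0,\infty)$. Then $\varphi$ converges weakly in $\mathfrak h_1$ to the unique $Q_\kappa\in\mathcal Q$ satisfying
$$\boxed{\langle Q,NQ_\kappa\rangle+\kappa\,\mathcal C(Q,Q_\kappa)=\langle Q,b\rangle\quad\text{for all }Q\in\mathcal Q.}\tag{8}$$

To first order in $\mu$, every local observable thus takes its value in the GGE proportional to $e^{\mu Q_\kappa}$. Equation (8) is the linearization of the stationarity condition proposed in Refs. [2,3], with zero broadening. Its form is bounded and coercive, so truncated GGEs converge to $Q_\kappa$ as more local charges are included.

**Theorem 2.** Let $\lambda\to0$ and $\epsilon/\lambda^2\to0$, at any rate. Then every weak limit point of $\varphi$ is a linear combination of $H_0$ and the quasiparticle number $\sum_k(n_k-\frac12)$.

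For the two-body dissipator of Ref. [3], these regimes are distinct.

**Corollary.** Take $J_z=0$, $\Gamma_x>0$ and the pump (4).

1. No $Q_\kappa$ with $\kappa<\infty$ is a combination of energy and quasiparticle number.
2. As $\epsilon,\lambda\to0$, the response converges weakly to the integrable value $Q_0$ if and only if $\lambda^2/\epsilon\to0$.
3. The limiting value of $-\mu^{-1}\langle\sigma^z_j\sigma^z_{j+1}\rangle$ is $2\langle b,Q_\kappa\rangle$. It is positive and strictly decreasing in $\kappa$.

The correlator in part 3 vanishes to first order in the inverse temperature in a Gibbs state of $H_0$. A two-spin measurement therefore detects the nonthermal state. Curves taken at different $\epsilon$ and $\lambda$ collapse asymptotically onto one function of $\lambda^2/\epsilon$. For power-law couplings, the integrable ensemble requires $4^{-\alpha}\ll\epsilon\ll1$.

## IV. Derivation of the crossover

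We first take $\lambda_d=0$ for $d\ge3$. In this section, $V$ may be any finite-range quartic perturbation. Implicit constants do not depend on $\epsilon$ or $\lambda$, and $|\lambda|\lesssim1/T$.

### A. Setup

The weak form of Eq. (5) is
$$\langle(\epsilon N+\mathcal L)f,\varphi\rangle=\epsilon\langle f,b\rangle,\qquad f\in\mathfrak h_1.\tag{9}$$
Pass to a subsequence on which $\varphi$ converges weakly to $\varphi_*$. Testing with a fixed local $f$ gives $\mathcal L_0\varphi_*=0$, so $\varphi_*\in\mathcal Q$. It remains to show that $\varphi_*$ solves Eq. (8).

For a monomial with ordered positions $x_{(1)}\le\dots\le x_{(n)}$, the total Jordan–Wigner string length is
$$\ell(x)=\sum_i\big(x_{(2i)}-x_{(2i-1)}\big).$$
At fixed degree,
$$N=r_x\ell+O(1),\qquad N\asymp1+\ell.\tag{10}$$
We extend $N$ symmetrically to the full tensor space, preserving Eq. (10). Test functions can then be built there and antisymmetrized afterwards.

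A monomial of fixed degree fails to commute with only boundedly many terms of $H_0$ or $V$. By the Schur test, $\mathcal L_0$ and $\mathcal L_V$ are bounded at fixed degree. They change $N$ by bounded amounts, so they are also bounded in every weighted norm.

For $t_*\ge1$, conjugation by $(N+t_*)^{\pm1}$ changes $\mathcal L_0$ by $O(1/t_*)$. Hence
$$\big\|(N+t_*)^{\pm1}e^{t\mathcal L_0}(N+t_*)^{\mp1}\big\|\lesssim1,\qquad |t|\le t_*.\tag{11}$$
For $Z$ of fixed degree, Eq. (9) also gives
$$|\langle\mathcal L_0Z,\varphi\rangle|\lesssim T^{-2}\|Z\|_1+T^{-1}\|Z\|.\tag{12}$$

Fix a local charge $Q$ and set $A=\mathcal L_VQ$. For a vector $X$ of degree four, define the residual
$$\Delta=(\epsilon N+\mathcal L_0)X-A.$$
Inserting $f=Q-\lambda X$ in Eq. (9) yields the exact identity
$$\langle NQ,\varphi\rangle-\frac{\lambda^2}{\epsilon}\langle\mathcal L_VX,\varphi\rangle=\langle Q,b\rangle+\frac\lambda\epsilon\langle\Delta,\varphi\rangle-\lambda\langle X,b\rangle.\tag{13}$$
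We will construct $X$ so that $\|\Delta\|_{-1}$ is an arbitrarily small multiple of $\sqrt\epsilon$, and then evaluate the second term.

Split $A$ into band sectors and use a fine, real partition of unity in momentum. In nonresonant sectors take $X=A/(i\Omega_\beta)$.

In the resonant sectors, each piece has the form $A=pa$ with $a$ smooth, because $[q]$ vanishes on the two transversal surfaces making up $\{p=0\}$. Moreover, $a$ is divisible by $\sin\xi$. Indeed, antisymmetry and the rank-one bands force $\hat V=0$ at $k_1=k_2$.

On patches where $g\ne0$, take $X=a/(ig)$. All pieces chosen so far are smooth and independent of $\epsilon$, and contribute $O(\epsilon)$ to $\Delta$. We now consider a remaining patch, small enough that the nonvanishing statements of Lemma 1(c) hold throughout it.

### B. Wave packets

For a smooth, compactly supported amplitude $\zeta(s,k)$, define
$$\Psi_\tau\zeta(k)=\tau^{1/2}\int_{\mathbb R}\zeta(s,k)e^{-i\tau sg(k)}ds,\qquad (\zeta,\zeta')=2\pi\int ds\,dk\,\delta(g)\,\bar\zeta\cdot\zeta'.$$
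Call $\zeta$ *admissible* if it vanishes near $s=0$ and is divisible by $\sin\xi$.

**Lemma 2.** For $\tau\ge1$,
$$\|\Psi_\tau\zeta\|\lesssim1,\qquad \|N\Psi_\tau\zeta\|\lesssim\tau,\qquad \|\mathcal L_0\Psi_\tau\zeta\|\lesssim\tau^{-1}.$$
If $\zeta$ is admissible, then also $\|N^{-1}\Psi_\tau\zeta\|\lesssim\tau^{-1}$. The constants depend only on the support and finitely many derivatives of $\zeta$.

For every continuous function $F$ of the relative positions with polynomial growth,
$$\langle\Psi_\tau\zeta,F(x/\tau)\Psi_\tau\zeta'\rangle\longrightarrow\big(\zeta,F(s\nabla g)\zeta'\big).\tag{14}$$

*Proof.* The function $\Psi_\tau\zeta$ is $\tau^{1/2}$ times a Schwartz function of $\tau g$. Using $g$ as a coordinate gives the first and third bounds. Plancherel's theorem gives Eq. (14) for $F=1$.

The relative position $x_i-x_j$ acts as $i\partial_{ij}$, so
$$(x_i-x_j)\Psi_\tau\zeta=\tau\Psi_\tau(s\,\partial_{ij}g\,\zeta)+\Psi_\tau(i\partial_{ij}\zeta).\tag{15}$$
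This proves the second bound and Eq. (14) for polynomials. For $\zeta'=\zeta$, all moments of the position distribution therefore converge to those of a compactly supported measure. This implies Eq. (14) for general $F$, and polarization gives the off-diagonal case.

Finally, let $\zeta$ be admissible. For each $j=2,3,4$, Lemma 1(c) allows us to write $\zeta=s\,\partial_{1j}g\,\zeta_j$ with $\zeta_j$ smooth. Applying Eq. (15) to $\zeta_j$ gives
$$\|(1+|x_1-x_j|)^{-1}\Psi_\tau\zeta\|\lesssim\tau^{-1}.$$
Since $\ell\ge\min_{j\ne1}|x_1-x_j|$, the remaining bound follows. ∎

### C. The damped outgoing wave

Let $\chi(s,k)$ be a real profile with compact support in $s$. We require it to be smooth on each side of $s=0$, constant in $s$ on each side near zero, and to jump there by one. Set
$$X(k)=a(k)\int_{\mathbb R}\chi(y/T,k)e^{-iyg(k)}dy.\tag{16}$$

Choose an even cutoff $\psi$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Inserting $\psi(y/\tau_0)$ and its dyadic complements gives
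$$X=X^<+\sum_{\tau=2\tau_0,4\tau_0,\dots}X_\tau,\qquad \tau\lesssim T.$$
For fixed $\tau_0$ and large $T$, the vector $X^<$ does not depend on $T$. Each $X_\tau$ equals $\tau^{1/2}\Psi_\tau\zeta$, with $\zeta$ in a bounded family of admissible amplitudes. Thus
$$\|X_\tau\|\lesssim\tau^{1/2},\qquad \|NX_\tau\|\lesssim\tau^{3/2},\qquad \|N^{-1}X_\tau\|+\|\mathcal L_0X_\tau\|\lesssim\tau^{-1/2}.\tag{17}$$
In particular, $\|X\|\lesssim T^{1/2}$, so the last term in Eq. (13) tends to zero.

Integrate Eq. (16) by parts. The jump of $\chi$ produces $A$, leaving
$$\Delta=T^{-1/2}\big[(N/T)\Psi_T(\chi a)+\Psi_T(p\,\partial_s\chi\,a)\big],$$
where the derivative is taken away from $s=0$. Define the rate of string growth $\nu(k)=r_x\ell(\nabla g)$. Lemma 1(c) gives $\nu\gtrsim|\sin\xi|$. We claim that
$$\limsup_{\epsilon\to0}\frac{\|\Delta\|_{-1}^2}{\epsilon}\le 2\pi\int ds\,dk\,\delta(g)|a|^2\,\frac{\big|\nu|s|\chi+p\,\partial_s\chi\big|^2}{\nu|s|}.\tag{18}$$

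To see this, note that $\|\Delta\|_{-1}/\sqrt\epsilon$ is the norm of
$$(N/T)^{1/2}\Psi_T(\chi a)+(N/T)^{-1/2}\Psi_T(p\,\partial_s\chi\,a).$$
In the first term, remove the part cut off by $\psi(s/s_0)$. Its norm is $O(s_0)+o(1)$, since each dyadic piece has $\|X_\tau\|_1\lesssim\tau$.

Both remaining amplitudes are admissible. Expand the squared norm and apply Eqs. (10) and (14). The singular weight $T/N$ may be truncated, because Lemma 2 bounds its second moment. Letting $s_0\to0$ proves Eq. (18).

The numerator in Eq. (18) vanishes for the outgoing profile
$$\chi_*(s,k)=\operatorname{sgn}(p)\,\mathbf 1_{ps>0}\exp\!\Big(-\frac{\nu s^2}{2|p|}\Big).$$
It is singular where $p\sin\xi=0$, so we use
$$\chi=\theta\tilde\chi_*+\tfrac12(1-\theta)\operatorname{sgn}(s)\psi(s).\tag{19}$$
Here $0\le\theta(k)\le1$ is smooth and vanishes near $\{p\sin\xi=0\}$. The profile $\tilde\chi_*$ is obtained by smoothing $\nu$, flattening $\chi_*$ near $s=0$, and cutting it off at large $|s|$. Its values at $0^\pm$ are unchanged.

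The square root of the right side of Eq. (18) is a seminorm in $\chi$, so we can treat the two terms of Eq. (19) separately. For the second term, the integrand after integration over $s$ is bounded by a constant times
$$(1-\theta)^2|a|^2(\nu+p^2/\nu)\lesssim(1-\theta)^2|\sin\xi|.$$
Its integral tends to zero as $\theta$ increases to the indicator of $\{p\sin\xi\ne0\}$, by Lemma 1(c).

For fixed $\theta$, both $|p|$ and $\nu$ are bounded below on its support. The first term can then be made arbitrarily small by improving $\tilde\chi_*$.

We have thus made the right side of Eq. (18) as small as we wish, with
$$\chi(0^\pm,k)=\tfrac12\theta\operatorname{sgn}p\pm\tfrac12.\tag{20}$$

### D. Repeated collisions

A quartic monomial anticommutes with an even monomial exactly when they share one or three Majoranas. Hence $\mathcal L_V=\mathcal L_V^++\mathcal L_V^-$, where the two parts change the degree by $\pm2$.

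**Lemma 3.** On degrees two and four, for $0<\eta\le1$,
$$\|\mathbf 1(|\mathcal L_0|\le\eta)\,\mathcal L_V^+\|\lesssim\eta^{1/6}.$$

*Proof.* The vector $\mathcal L_V^+f$ is the antisymmetrization of a bounded kernel multiplying $f(k_1+k_2+k_3,k_4,\dots)$. Antisymmetrization commutes with the spectral projection.

Fix the arguments of $f$ and regard $\Omega_\beta$ as a function of $k_1,k_2$. Then
$$\partial_{k_1}\partial_{k_2}\Omega_\beta=\pm\omega''(k_3),\qquad \partial_{k_1}^2\partial_{k_2}\Omega_\beta=\mp\omega'''(k_3).$$
By Lemma 1(b) and compactness, some directional derivative of order two or three is locally bounded away from zero, uniformly in the fixed arguments.

If $|F^{(m)}|\ge c$ on an interval, the set $\{|F|\le\eta\}$ has measure at most $C_m(\eta/c)^{1/m}$ [11]. The allowed pairs $(k_1,k_2)$ therefore have measure $O(\eta^{1/3})$. Integration over the fixed arguments proves the lemma. ∎

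We now show that long outgoing waves contribute little to $\langle\mathcal L_VX,\varphi\rangle$.

For the part that lowers the degree, use the adjoint of Lemma 3 and Eq. (17), with $\eta=\tau^{-1/2}$:
$$\|\mathcal L_V^-X_\tau\|\lesssim\eta^{1/6}\|X_\tau\|+\eta^{-1}\|\mathcal L_0X_\tau\|\lesssim\tau^{5/12}.$$
Also $\|N^{-1}\mathcal L_V^-X_\tau\|\lesssim\tau^{-1/2}$. The Cauchy–Schwarz inequality gives
$$\|\mathcal L_V^-X_\tau\|_{-1}\lesssim\tau^{-1/24}.\tag{21}$$

For $Y=\mathcal L_V^+X_\tau$, take $t_*=\tau^{1/3}$ and define
$$\bar Y=\frac1{t_*}\int_0^{t_*}e^{t\mathcal L_0}Y\,dt,\qquad Z=\int_0^{t_*}\Big(1-\frac t{t_*}\Big)e^{t\mathcal L_0}Y\,dt.\tag{22}$$
Then $Y=\bar Y-\mathcal L_0Z$. Split the spectrum at $\eta=t_*^{-1/2}$. Lemma 3 gives
$$\|\bar Y\|\lesssim\big(\eta^{1/6}+(\eta t_*)^{-1}\big)\tau^{1/2}\lesssim t_*^{-1/12}\tau^{1/2}.$$
Equations (11) and (17) give $\|(N+t_*)^{-1}\bar Y\|\lesssim\tau^{-1/2}$. Using
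$$N^{-1}\lesssim(N+t_*)^{-1}+t_*^2(N+t_*)^{-2},$$
we obtain
$$\|\bar Y\|_{-1}^2\lesssim t_*^{-1/12}+t_*^2/\tau\lesssim\tau^{-1/36}.$$

The same two equations give $\|Z\|\lesssim\tau^{5/6}$ and $\|NZ\|\lesssim\tau^{11/6}$, hence $\|Z\|_1\lesssim\tau^{4/3}$. By Eq. (12),
$$|\langle Y,\varphi\rangle|\lesssim\tau^{-1/72}+T^{-2}\tau^{4/3}+T^{-1}\tau^{5/6}.$$
Summing this bound and Eq. (21) over dyadic $\tau\lesssim T$ yields
$$\limsup_{\epsilon\to0}|\langle\mathcal L_V(X-X^<),\varphi\rangle|\lesssim\tau_0^{-1/72}.\tag{23}$$
The constant depends on the chosen profile but not on $\tau_0$.

### E. The collision term

Now sum over patches and sectors, and include the nonresonant pieces in $X^<$. This vector is fixed and $\varphi_*$ has degree two, so
$$\langle\mathcal L_VX^<,\varphi\rangle\longrightarrow\langle\mathcal L_V^-X^<,\varphi_*\rangle.$$

Let $Q'$ be a local charge. The pointwise inner product of $A$ with $\mathcal L_VQ'$ is real. Consequently the nonresonant pieces, and the term $\pm\frac12$ in Eq. (20), make purely imaginary contributions to $\langle X^<,\mathcal L_VQ'\rangle$.

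The other term in Eq. (20) contains
$$\tfrac12\int\psi(y/\tau_0)e^{-iyg}dy\longrightarrow\pi\delta(g).$$
Therefore
$$\lim_{\tau_0\to\infty}\operatorname{Re}\langle\mathcal L_V^-X^<,Q'\rangle=-\mathcal C_\theta(Q,Q'),\tag{24}$$
where $\mathcal C_\theta$ is Eq. (7) with the weights $\theta$ inserted.

The estimate (21) also applies to the dyadic pieces of $X^<$. Thus $\|\mathcal L_V^-X^<\|_{-1}$ is bounded uniformly in $\tau_0$. By density and Lemma 1(d), Eq. (24) holds for $Q'=\varphi_*$.

Take the real part of Eq. (13), let $\epsilon\to0$, and then let $\tau_0\to\infty$. We find
$$\big|\langle Q,N\varphi_*\rangle+\kappa\mathcal C_\theta(Q,\varphi_*)-\langle Q,b\rangle\big|\le\sqrt\kappa\,\|b\|_{-1}\limsup_{\epsilon\to0}\frac{\|\Delta\|_{-1}}{\sqrt\epsilon}.$$
Improving the profile makes the right side arbitrarily small, while $\mathcal C_\theta\to\mathcal C$ by dominated convergence.

Equation (8) follows for local $Q$, and then for all $Q\in\mathcal Q$. Its solution is unique, so the whole sequence converges. This proves Theorem 1 for the truncated Hamiltonian.

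## V. Generalization to long-range couplings

The form bound in App. A is independent of the range of a two-body coupling. By coercivity, removing all terms with $d\ge5$ changes $\varphi$ in $\mathfrak h_1$ by at most a constant times
$$\epsilon^{-1}\sum_{d\ge5}|\lambda_d|=o(1).$$

For $d=3,4$, Eq. (2) gives $\lambda_d=o(T^{-3/2})$. Equation (12) remains valid, and Eq. (13) acquires the terms
$$T^2\lambda_d\langle\mathcal L_{V_d}(Q-\lambda X),\varphi\rangle.$$
The part containing $X$ is $O(|\lambda_d|T^{3/2})=o(1)$.

The vector $Y=\mathcal L_{V_d}Q=-\mathcal L_QV_d$ is local and has degree $2d\ge6$. Let $G_t(x)$ be the one-particle propagator. Lemma 1(b) and van der Corput's lemma [11] give $|G_t(x)|\lesssim(1+|t|)^{-1/3}$, while unitarity gives $\sum_x|G_t(x)|^2\lesssim1$. By Hölder's inequality,
$$|\langle Y,e^{t\mathcal L_0}Y\rangle|\lesssim\sum_x|G_t(x)|^{2d}\lesssim(1+|t|)^{-4/3}.$$

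Define $\bar Y$ and $Z$ by Eq. (22), now with $t_*=T$. Integrability of this autocorrelation implies $\|\bar Y\|\lesssim T^{-1/2}$ and $\|Z\|\lesssim T^{1/2}$. Equation (11) gives $\|NZ\|\lesssim T^2$, so $\|Z\|_1\lesssim T^{5/4}$.

Equation (12) now yields $|\langle Y,\varphi\rangle|\lesssim T^{-1/2}$. The part containing $Q$ is therefore also $o(1)$, and Theorem 1 is proved. ∎

## VI. Dominant integrability breaking

The proof of Theorem 1 applies to any real local vector $b$. By the uniform bound in Proposition 1, it extends to every real $b\in\mathfrak h_{-1}$.

Let $\lambda\to0$ and $\epsilon/\lambda^2\to0$, and let $\varphi_*$ be a weak limit point. As before, $\varphi_*\in\mathcal Q$. Write $(\cdot,\cdot)_1$ for the inner product of $\mathfrak h_1$. The operator $G=N^{-1}\mathcal L$ is bounded and skew-adjoint in this product.

Fix $\kappa>0$, and set
$$\epsilon'=\lambda^2/\kappa,\qquad R=\epsilon'(\epsilon'-G)^{-1}.$$
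Equation (5) gives $\|G\varphi\|_1\lesssim\epsilon$. Hence $\|\varphi-R\varphi\|_1\lesssim\epsilon/\epsilon'\to0$.

Let $C$ be the bounded nonnegative operator on $\mathcal Q$ representing $\mathcal C$ in this product. For $f\in\mathcal Q$, the vector $Rf$ solves Eq. (5) with rate $\epsilon'$ and source $Nf$. Theorem 1 gives
$$\|R^*f\|_1^2=(f,Rf)_1\longrightarrow\big(f,(1+\kappa C)^{-1}f\big)_1.$$
For $f=CQ$, the limit is at most $\mathcal C(Q,Q)/\kappa$. It follows that
$$|\mathcal C(Q,\varphi_*)|=\lim|(R^*CQ,\varphi)_1|\le\|b\|_{-1}\sqrt{\mathcal C(Q,Q)/\kappa}.$$
Since $\kappa$ is arbitrary, $\varphi_*$ lies in the null space of $\mathcal C$. Appendix C shows that this space is spanned by energy and quasiparticle number. This proves Theorem 2. ∎

## VII. Conclusion and Outlook

We have derived the linear-response steady state of a nearly integrable trapped-ion chain from its master equation, without assuming a GGE or a kinetic closure. The ensemble tolerates a nonintegrable coupling parametrically larger than the dissipation. Its dependence on that coupling is given by Eq. (8), and the threshold $\lambda^2\sim\epsilon$ is sharp.

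Several questions remain open. Our results are asymptotic and give no error bar at a particular experimental value of $\alpha$. They exclude the critical field and large anisotropy. They also do not decide whether higher-order collisions remove the quasiparticle chemical potential when $\epsilon$ is extremely small. The main extension is to finite pump strength, where Eq. (8) should become a nonlinear kinetic equation.

## Appendix A: Linear response of the infinite chain

Consider the sum $U$ of the translates of a Pauli string of weight $w$. A string of weight $m$ anticommutes with at most $wm$ of these translates. Multiplication by such a translate is an involution and preserves this anticommutation. Applying Cauchy–Schwarz to the resulting pairs of strings gives
$$|\langle f,[U,f']\rangle|\lesssim w\|f\|_1\|f'\|_1,$$
independently of the range of $U$. Since $\mathcal L$ is antisymmetric, the Lax–Milgram theorem proves the assertions about Eq. (5).

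On the ring, the noise jump operators generate the full matrix algebra. The support of a steady state is invariant under them, so every steady state is faithful. It is then unique, since a linear combination of two distinct steady states would give a singular one. In particular, it is translation invariant.

Let $D(\cdot\|\cdot)$ denote relative entropy. The entropy production of the noise per site is
$$\mathcal I=\sum_e\Gamma_eD(\sigma_0^e\rho\sigma_0^e\|\rho).$$
Suppose a local term $\mathcal D_{1,I}$ of the pump acts on an interval $I$ of $m$ sites. Define
$$\mathcal G=\mu\mathcal D_{1,I}+\frac1{2m}\sum_{j\in I}\mathcal D_{0,j}.$$
Its translates sum to $\mu\mathcal D_1+\mathcal D_0/2$. For small $\mu$, it has a faithful stationary state $\varpi=2^{-m}1+O(\mu)$ on $I$.

Stationarity of the entropy gives $\mathcal I/2=\operatorname{tr}[\mathcal G(\rho)\log\rho]$. Monotonicity of relative entropy under $e^{t\mathcal G}$, which is Spohn's inequality [12], then gives
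$$\mathcal I/2\le\operatorname{tr}[\mathcal G(\rho_I)\log\varpi]\lesssim\mu\big(\mu+\|\rho_I-2^{-m}1\|_{\rm tr}\big).$$

Every Pauli string $B\ne1$ anticommutes with some noise jump operator. Pinsker's inequality thus gives $|\operatorname{tr}\rho B|\lesssim\sqrt{\mathcal I}$. Combining the two estimates, we obtain
$$\mathcal I\lesssim\mu^2,\qquad |\operatorname{tr}\rho B|\lesssim\mu,$$
uniformly in $\Lambda$ and $B$.

Along a subsequence, all coefficients $\mu^{-1}\operatorname{tr}\rho B$ converge to limits $\tilde\varphi(B)$. Restrict the relative entropies in $\mathcal I$ to a fixed interval, which can only decrease them, and expand to second order in $\mu$. Enlarging the interval afterwards gives
$$\|\tilde\varphi\|_1^2=2\sum_e\Gamma_e\sum_{B:\,\{B,\sigma_0^e\}=0}|\tilde\varphi(B)|^2\le\liminf\mathcal I/\mu^2<\infty.$$

Finally, divide the stationarity equation for $B$ by $\mu$ and pass to the limit. Summability of the $\lambda_d$ controls the long-range terms. The result is Eq. (9) for $f=B$. Uniqueness gives $\tilde\varphi=\varphi$, proving Proposition 1. ∎

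## Appendix B: Kinematics and conservation laws

We prove Lemma 1. For $J_z=0$, the dispersion is that of the pinned harmonic chain, whose collision kinematics is reviewed in Ref. [13].

**Parts (a) and (b).** For $J_z=0$, $\omega(k)/2$ is the Euclidean norm of $(|1-h|,\,2\sqrt h\,|\sin(k/2)|)$. The triangle inequality gives $\omega(k+k')<\omega(k)+\omega(k')$, which proves (a). Part (b) follows from
$$\omega''=-16h(h\cos k-1)(\cos k-h)/\omega^3.$$
Both statements persist for small $J_z$ by compactness.

**Part (c).** Put $u=k_1+k_3$, $w=k_1+k_4$ and $v=\omega'$. Then $p=-2\sin(u/2)\sin(w/2)$. Define
$$F_u(m)=\frac{\omega(m+u/2)-\omega(m-u/2)}{2\sin(u/2)},\qquad F_0=v.$$

The function $F_u$ has exactly two critical points, both nondegenerate. For $u=0$ this is (b). Otherwise, critical points correspond to arcs of length $|u|$ whose endpoints have equal velocities. By (b), there is exactly one such arc around the maximum of $v$ and one around its minimum. The slopes of $v$ at the two endpoints have opposite signs, which gives nondegeneracy.

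With $m=k_1-u/2$ and $m'=-k_4-u/2$,
$$g=-\frac{F_u(m)-F_u(m')}{\sin((m-m')/2)},\qquad \partial_{13}=\partial_m.$$
At a zero with $m\ne m'$, the point $m$ is not critical, since each extreme value is attained once. At a zero with $m=m'$, we have $\partial_mg=-F_u''(m)\ne0$. Thus $\partial_{13}g\ne0$, and symmetry gives the other three mixed pairs.

Two momenta are local coordinates on $\mathcal R$ whenever $\partial_{ij}g\ne0$ for the complementary pair. In particular, $\{u=0\}$ and $\{w=0\}$ have measure zero in $\mathcal R$.

Next, write $\omega(K+\xi)+\omega(K-\xi)=E_K(c)$ with $c=\cos\xi$. Then $g$ is the divided difference of $E_K$ at $c$ and $c'=\cos\xi'$. For $J_z=0$,
$$\tfrac18E_K(c)^2=1+h^2-2hc\cos K+\sqrt{\big(2hc-(1+h^2)\cos K\big)^2+(1-h^2)^2\sin^2K}.$$
If $\sin K=0$, this is linear in $c$ with nonzero slope, so $g\ne0$. Otherwise its second derivative is positive. Since $g$ is a positive multiple of the divided difference of $E_K^2$, it follows that $\partial_cg\ne0$ on $\mathcal R$.

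This condition also persists for small $J_z$. Now $\partial_{12}g=-\sin\xi\,\partial_cg$, and likewise for $\partial_{34}g$.

**Part (d).** Where $|\sin(u/2)|\le|\sin(w/2)|$,
$$\frac{[q]^2}{|p|}\lesssim\frac{|q(k_1)-q(-k_3)|^2+|q(k_2)-q(-k_4)|^2}{\sin^2(u/2)}.$$
By (c), the measure $\delta(g)dk$ has bounded density in $(k_1,k_3)$ and in $(k_2,k_4)$. The integral is therefore bounded by the squared $H^{1/2}$ seminorm of $q$. The other region is symmetric.

**Part (e).** In degree at least four, every $\Omega_\beta$ is a nonconstant analytic function, so $\mathcal L_0$ has no kernel. In degree two, the kernel consists of the charges.

It remains to exclude operators odd under $\prod_j\sigma_j^x$. A local odd operator commutes with Majoranas to its left and anticommutes with those to its right. Let $O,O'$ be local and odd, let $O(t)=e^{t\mathcal L_0}O$, and let $O'_x$ be a translate. We may compute on an open chain much longer than $t$.

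Choose a real, normalized one-particle wave packet $f$ whose velocities are bounded away from zero and have one sign. For $x\ge0$, place it a distance proportional to $t$ left of the origin, moving so that $e^{-t\mathcal L_0}$ carries it a comparable distance to the right of the origin.

By nonstationary phase, the unitary $\gamma(f)$ commutes with $O'_x$ and anticommutes with $O(t)$, up to errors smaller than every power of $1/t$. The normalized trace of $O'_xO(t)$ is therefore equally small, uniformly in $x\ge0$. For $x<0$, use the mirror-image packet.

The Lieb–Robinson bound [14] restricts the sum over $x$ to $|x|\lesssim t$, up to exponentially small errors. Hence $O(t)$ tends weakly to zero in $\mathfrak h$. Its overlap with an element of the kernel is constant in time, so that overlap vanishes. ∎

## Appendix C: Collision invariants and the two-body pump

### 1. Null space of the collision form

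We show that $\mathcal C(Q,Q)=0$ exactly when $q=c_0+c_1\omega$. Sufficiency is immediate. For necessity, we follow the usual strategy of averaging and then differentiating the collision identity [15].

Let $k\mapsto k^*$ be the involution with $v(k^*)=v(k)$ that exchanges the two arcs between $\pm k_0$. The curve
$$(k_1,k_2,k_3,k_4)=(k,k^*,-k,-k^*)$$
lies in $\mathcal R$.

At $k=0$ we have $k^*=\pi$, and the four modes span all Majorana wave functions of period two. For $J_z=0$, $\hat V$ is proportional to the determinant of their values on
$$\gamma_{j,2},\quad\gamma_{j+1,1},\quad\gamma_{j+1,2},\quad\gamma_{j+2,1}.$$
These represent each Majorana of a two-site cell once, so the determinant is nonzero. This persists for small $J_z$. By analyticity, $\hat V\ne0$ almost everywhere on the component of $\mathcal R$ containing the curve. Hence $[q]=0$ almost everywhere there.

At points of the curve with $k\ne\pm k_0$, any two momenta are local coordinates, by Lemma 1(c). Integrate $[q]=0$ against a bump function of $k_2$ at fixed $k_1$. Changing variables in each term expresses $q(k_1)$ as a sum of integrals of $q$ against smooth kernels. Thus $q$ is smooth away from $\pm k_0$.

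Put $m_1=k_1-u/2$ and $m_2=k_2+u/2$. Near the curve, $m_2=m_1^*+O(u^2)$, and
$$0=\frac{[q]}u=q'(m_1)-q'(m_2)+\frac{u^2}{24}\big(q'''(m_1)-q'''(m_2)\big)+O(u^4).$$
At $u=0$, this gives $q'=F(v)$, with the same smooth $F$ on both arcs. Subtract $F'(v(m_1))$ times the corresponding identity for $\omega$. At order $u^2$,
$$F''(v(k))\big(v'(k)^2-v'(k^*)^2\big)=0.$$

The second factor is analytic on $(-k_0,k_0)$. It is nonzero at $k=0$, because for $J_z=0$
$$v'(0)=\frac{2h}{|1-h|},\qquad v'(\pi)=-\frac{2h}{1+h},$$
and the inequality of their magnitudes persists for small $J_z$.

Therefore $F$ is affine, and $q'=c_1v+c_2$ on both arcs. A function in $H^{1/2}$ has no jumps, so periodicity forces $c_2=0$. ∎

### 2. Proof of the Corollary

The vectors $B_m=-i\sum_j\gamma_{j+m,1}\gamma_{j,2}$ are orthonormal. We have $H_0=hB_0-B_1$, and the even part of Eq. (4) is $B_{-1}/2$. For $m\ge1$,
$$NB_m=\big(r_x(m-1)+2r_y\big)B_m,\qquad NB_{-m}=\big(r_x(m-1)+2r_z\big)B_{-m}.$$

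A charge with even $q$ is $Q=\sum_mf_m(hB_m-B_{m+1})$, where $f_m=f_{-m}$ are the Fourier coefficients of $q/\omega$. Test it against the local charges
$$I_m=hB_m-B_{m+1}+hB_{-m}-B_{1-m}.$$
For $m\ge2$, with $c=2\Gamma_x/(\Gamma_y+\Gamma_z)>0$,
$$\frac{\langle I_m,NQ\rangle}{r_x}=2(m+c)(1+h^2)f_m-h(2m+2c-1)f_{m-1}-h(2m+2c+1)f_{m+1}.$$

For $q=\omega$, this vanishes. For $q=1$, the terms independent of $c$ cancel, by the Fourier transform of $\omega^2f'+\frac12(\omega^2)'f=0$ with $f=1/\omega$. The remainder is $c\,\omega_m/2$. It is nonzero for infinitely many $m$, since $\omega$ is not a trigonometric polynomial.

On the other hand, $\langle I_m,b\rangle=0$ for $m\ge3$, while $\langle I_2,b\rangle=-1/2$. If $Q_0$ had $q=c_0+c_1\omega$, Eq. (8) at large $m$ would force $c_0=0$. The equation at $m=2$ would then fail. Thus $Q_0$ is not a collision invariant.

If some $Q_\kappa$ were a collision invariant, it would solve Eq. (8) at $\kappa=0$ and equal $Q_0$. This proves part 1.

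Equation (8) gives $\langle b,Q_\kappa\rangle>0$ and
$$\frac d{d\kappa}\langle b,Q_\kappa\rangle=-\mathcal C(Q_\kappa,Q_\kappa)<0.$$
Together with Eq. (4), this proves part 3. Part 2 follows by passing to subsequences on which $\lambda^2/\epsilon$ converges in $[0,\infty]$ and applying Theorems 1 and 2. ∎
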